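# Linear regression without the Gaussian assumption: valid and efficient intervals for fixed designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical intervals of linear regression are valid for every fixed design, but assume Gaussian noise. Conformal intervals allow arbitrary noise, but assume a random design. For a fixed design with exchangeable noise, the known general finite-sample methods need at least twice as many observations $n$ as parameters $p$. We remove this restriction and determine the cost of dropping the Gaussian assumption. One residual degree of freedom suffices for bounded valid intervals. Under mild design conditions, which allow $p/n$ to tend to any limit below one, we construct intervals that are valid in finite samples and asymptotically equal to those of an oracle who knows the noise law. Under Gaussian noise, the optimal excess length over Fisher's prediction interval is of order $\log(n/(n-p))/\log n$, for typical high-dimensional designs and the worst-case test point. Finally, $p=n/2$ is the sharp limit for procedures whose error probability is exactly the nominal one.

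## 1. The problem and previous results

Let
$$y_i=x_i\cdot\beta+\xi_i,$$
where the $x_i\in\mathbb R^p$ are deterministic and have first coordinate 1. There are $K=p-1$ explanatory variables. We observe $y_1,\dots,y_n$. The design matrix $X$ has full rank, and $d=n-p$.

The *target* is either the next response $y_{n+1}$, in which case $N=n+1$, or a nonzero linear combination of the slopes, in which case $N=n$. We assume $N\ge3$. A possibly randomized interval is **valid** at level $\varepsilon\in(0,1)$ if it misses the target with probability at most $\varepsilon$, for every $\beta$ and every exchangeable $\xi=(\xi_1,\dots,\xi_N)$. No moments, density or symmetry are assumed. Coverage is conditional on all explanatory vectors, including $x_{n+1}$.

Vovk, Nouretdinov and Gammerman [1] study two incomparable principal models. The Gauss linear model allows any design, and gives bounded prediction intervals from step $N=K+3$. The IID model allows any noise, and gives them from step $\lceil1/\varepsilon\rceil$, with coverage averaged over the design. Without some structure, such as linearity, this averaging cannot be avoided [2]. The model above keeps linearity and allows both an arbitrary design and arbitrary noise.

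The best finite-sample results I know for this model concern tests of coefficients.

* Lei and Bickel [3] give an exact test when $n/p\gtrsim1/\varepsilon-1$.
* Wen, Wang and Wang [4] give a valid test when $p<n/2$. They prove essentially rate-optimal power when $n/p$ stays above 3. For larger $p$ than $n/2$ they fall back on spherical symmetry.
* Guan [5] gives a test with error probability at most $2\varepsilon$, informative for $p<n/2$. Li, Zhou and Zhang [6] show that the factor 2 cannot be removed from its group version.

None of these results gives the asymptotic length of the classical interval at the guaranteed level. Finite-sample validity has been combined with that efficiency under known support or moment bounds, in fixed dimension [7, 8]. Bootstrap prediction intervals [9] have asymptotic guarantees. High-dimensional leave-one-out intervals [10] have approximate guarantees that average over a random $x_{n+1}$.

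## 2. Results

For $d\ge1$, let $Q=I-X(X'X)^{-1}X'$. For prediction, pad $Q$ with a zero row and column, so that it is always $N\times N$. Then $Q\mathbf1=0$, the residual vector is $r=Q\xi$, and $\hat\sigma^2=\|r\|^2/d$.

The target minus its least-squares estimate is a known positive multiple of $a\cdot\xi$, where $a$ is a known unit vector orthogonal to $\mathbf1$. We therefore describe intervals as intervals for $a\cdot\xi$. The classical Student–Fisher interval is $\Gamma_F=[-t_d^{\varepsilon/2}\hat\sigma,\ t_d^{\varepsilon/2}\hat\sigma]$.

For $\delta\in(0,1/2]$ put
$$G=\{i:Q_{ii}\ge\delta\},\qquad m=|G|,\qquad b=1-m/N .$$
Up to $1/N$, $b$ is the fraction of observations with leverage above $1-\delta$. We write $\operatorname{avg}$ for the average over $i\in G$.

**Theorem 1 (when bounded intervals exist).**

(a) *Let $d\ge1$ and $N\ge1/\varepsilon$. For Lebesgue-almost every design there is a finite $t$ such that $[-t\hat\sigma,t\hat\sigma]$ is valid. If $N\ge1+1/\varepsilon$, it suffices that the columns of $Q$ be distinct.*

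(b) *For almost every design, a bounded valid regression-equivariant prediction interval exists if and only if $N\ge\max(K+3,\lceil1/\varepsilon\rceil)$.*

(c) *Let $N\ge13$ and $\lambda=\delta N/d$. For every design, every exchangeable noise and every $t>0$,*
$$\mathbb P(|a\cdot\xi|>t\hat\sigma)\le 2b+\frac{48}{\lambda^2d}+\frac5{\lambda t^2}.$$

The threshold in (b) is the maximum of the two thresholds in [1]. Part (c) gives intervals within a constant factor of $\Gamma_F$ when the $Q_{ii}$ are comparable and $d$ is large. The next theorem removes the constant factor. Put
$$\kappa=\operatorname{avg}\max_{j\ne i}|Q_{ij}|\le1.$$

**Theorem 2 (validity with oracle efficiency).** *Fix $\varepsilon$ and $\delta$. The interval $[U_-,U_+]$ of Section 5 is valid for every sample size, design and target.*

*Consider designs and targets with $n\to\infty$, $b\to0$ and $\kappa\|a\|_\infty\to0$. Let the noise be IID from any fixed law of finite positive variance, and let $q_n$ be the quantile function of $a\cdot\xi$. For every small $\zeta>0$, with probability tending to one,*
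$$q_n(1-\varepsilon/2-\zeta)-\zeta\le U_+\le q_n(1-\varepsilon/2+\zeta)+\zeta .$$
*The same holds for $U_-$, with $\varepsilon/2$ in place of $1-\varepsilon/2$.*

There are two main cases.

* **Coefficients.** Suppose $b\to0$ and $\|a\|_\infty\to0$. The latter is Huber's classical condition for asymptotic normality. Then the interval is asymptotically equal to Student's, so the associated test has the local power of the $t$-test.
* **Prediction.** Suppose $b\to0$ and $\kappa\to0$. Then the interval matches the oracle for every sequence of test points. These conditions hold for all designs with $p=o(n)$, and with high probability for Gaussian designs with $\limsup p/n<1$.

Some such condition is needed for prediction. In a matched-pairs design, the residuals cannot distinguish a noise law from its mirror image.

When the noise happens to be Gaussian, no condition on $\kappa$ or $a$ is needed, and $p/n$ may tend to one. Define the **price** $\mathcal P$ of a design and target as the infimum of those $\zeta>0$ for which some valid interval $\Gamma$ satisfies
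$$\mathbb P\big(|\Gamma|>(1+\zeta)|\Gamma_F|\big)\le\zeta$$
for all $\beta$ and all IID Gaussian noise. Here $|\cdot|$ denotes length. Always $\mathcal P\le1$.

**Theorem 3 (the price of dropping the Gaussian assumption).**

(a) *For every design, target and $\delta\in(0,1/2]$,*
$$\mathcal P\le C_\varepsilon\Big(b+\frac{\log(1/\delta)}{\log N}\Big).$$

(b) *Fix $\gamma\in(0,1)$, and let $d\to\infty$ with $d\le\gamma n$. Draw the non-intercept entries of $X$ independently from $N(0,1)$. With probability tending to one,*
$$\sup_{x_{n+1}}\mathcal P\ \asymp\ \frac{\log(n/d)}{\log n},$$
*with constants depending only on $\varepsilon,\gamma$. The lower bound holds even if validity is required only for IID noise.*

For these designs, the Gaussian assumption can thus be dropped at vanishing cost **if and only if $n-p=n^{1-o(1)}$**.

The last theorem shows that these procedures have to be slightly conservative. Let $V\subset\mathbb R^N$ be the column space of an $N\times p$ design with intercept, $p<N$. Call a test $\psi:\mathbb R^N\to[0,1]$ *exact* if $\mathbb E\psi(v+\xi)=\varepsilon$ for all $v\in V$ and all IID noise with a density. The error indicator of a predictor that is "weakly valid" in the sense of [1] is such a test.

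**Theorem 4 (the limit of exactness).** *If $p\le N/2$, nonconstant $V$-invariant exact tests exist. If $p>N/2$, then for almost every design every $V$-invariant exact test equals $\varepsilon$ almost everywhere. In that case every exact test satisfies $\inf_{v\in V}\mathbb E\psi(Y+v)\le\varepsilon$ for every random vector $Y$ with a density.*

**On-line use.** Suppose the bound in Theorem 3(a) tends to zero along an infinite design. At step $N$, output the convex hull of $\Gamma_F$ and the interval of Section 6. Output $\mathbb R$ instead if more than $\varepsilon N+N^{2/3}$ errors have occurred. Each step is valid, and the upper limit of the error frequency is at most $\varepsilon$. Under Gaussian noise, the errors of $\Gamma_F$ are IID Bernoulli$(\varepsilon)$ [1, Corollary 2]. So the override occurs only finitely often, and the length ratio to $\Gamma_F$ tends to one in probability. I do not claim independent errors.

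**Scope.** The constants in the procedures for Theorems 2 and 3 are effective but large. As written, these procedures return $\mathbb R$ until $n$ is very large. They establish what is attainable and are not tuned for practice.

## 3. Four lemmas

Given its bag (multiset) of values, an exchangeable $\xi$ is a uniformly random permutation of a fixed vector $u$. It suffices to prove validity for each bag. Constant bags give $r=0$ and $a\cdot\xi=0$, and are covered by all our intervals. Our procedures are location invariant and scale equivariant, so we may normalize
$$\textstyle\sum_ku_k=0,\qquad\|u\|^2=N .$$
If $b\le1/2$, then $d=\operatorname{tr}Q\ge\delta N/2$. The letters $c,C$ denote positive constants that may change from line to line.

**Lemma 1.** *If $Z\in\mathbb R^N$ is exchangeable and $w\perp\mathbf1$, then $\mathbb E(w\cdot Z)^2\le\|w\|^2\mathbb E\|Z\|^2/(N-1)$. If $Z$ is a random permutation of a fixed vector, the same bound holds for $\operatorname{Var}(w\cdot Z)$, for every $w$.*

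*Proof.* The matrix $\mathbb EZZ'$ acts as a scalar on $\mathbf1^\perp$; take traces. In the second case $\mathbf1\cdot Z$ is constant. ∎

Say that $u_k$ is *seen* if it lands at a position $i\in G$ with $|r_i|\ge\delta|u_k|/2$.

**Lemma 2.** *An entry $u_k\neq0$ is unseen with probability at most $b+12/(\delta u_k^2)$.*

*Proof.* Condition on its position $i\in G$. Since $\sum_{j\ne i}Q_{ij}=-Q_{ii}$, the mean of $r_i$ is $Q_{ii}u_kN/(N-1)$. By Lemma 1, its variance is at most $Q_{ii}N/(N-2)\le3Q_{ii}$. Apply Chebyshev's inequality. ∎

The next lemma uses Hájek's coupling [11].

**Lemma 3.** *Let $b\le1/2$, $L\ge1$ and $\tau=N^{-1}\sum_k u_k^21\{|u_k|>L\}$. We can couple $\xi$ with a vector $\eta$ of IID centered variables, taking values in an interval of length $2L$ and with standard deviation in $[1-\sqrt\tau,1]$, so that*
$$\mathbb E\big(a\cdot(\xi-\eta)\big)^2\le C(\tau+L^2N^{-1/2}),\tag{1}$$
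*and, with probability at least $1-8/L^2$,*
$$\|\xi-\eta\|/\sqrt N+|\hat\sigma-1|\le C\delta^{-1/2}(\sqrt\tau+L^2N^{-1/4}).\tag{2}$$

*Proof.* Clip the coordinates of $\xi$ to $[-L,L]$, obtaining $\xi'$ with empirical distribution function $F$. Arrange $u$ according to the ranks of IID uniform variables $W_j$, and put $\eta'_j=F^{-1}(W_j)$. The pairs $(\xi_j,\eta'_j)$ are exchangeable. The vectors $\xi'$ and $\eta'$ are similarly ordered. So, with $\hat F$ the empirical distribution function of $\eta'$,
$$\mathbb E\|\xi'-\eta'\|^2/N\le2L\int_{-L}^L\mathbb E|\hat F-F|\le2L^2/\sqrt N .$$
Put $\eta=\eta'-\mathbb E\eta'$. Centering does not increase the norm of $\xi-\xi'$. Hence $\|\xi-\eta\|\le\sqrt{N\tau}+\|\xi'-\eta'\|$, and the standard deviation is at least $1-\sqrt\tau$. It is at most 1 because clipping is a contraction. Lemma 1 gives (1).

Also $\operatorname{Var}\|Q\eta\|^2\le6L^2d$. So, outside an event of probability $8/L^2$,
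$$\|\xi'-\eta'\|/\sqrt N\le L^2N^{-1/4},\qquad \big|\|Q\eta\|^2/d-\mathbb E\eta_1^2\big|\le L^2/\sqrt d .$$
These imply (2), since $d\ge\delta N/2$. ∎

**Lemma 4.** *Let $\eta$ have independent coordinates, each in an interval of length $2L$. Let $h_i$ be the rows of a matrix of operator norm at most $B$. Let $f:\mathbb R\to\mathbb C$ satisfy $\mathbb E|f'(h_i\cdot\eta)|^2\le F_1^2$ for all $i$, and $|f''|\le F_2$. Then*
$$\operatorname{Var}\sum_iv_if(h_i\cdot\eta)\le4(L^2B^2F_1^2+L^4B^4F_2^2)\|v\|^2 .$$

*Proof.* Call the sum $S$. Resampling $\eta_j$ changes it by at most $2L|\partial_jS|+2L^2F_2\sum_i|v_i|h_{ij}^2$. We have $\mathbb E\|\nabla S\|^2\le B^2F_1^2\|v\|^2$ and
$$\sum_j\Big(\sum_i|v_i|h_{ij}^2\Big)^2\le\sum_j\Big(\sum_ih_{ij}^2\Big)\Big(\sum_i|v_i|^2h_{ij}^2\Big)\le B^4\|v\|^2 .$$
Apply the Efron–Stein inequality. ∎

## 4. Proof of Theorem 1

**(a)** We use two known results. Let $v\in\mathbb R^N$ have distinct coordinates, and let $0\ne u\perp\mathbf1$. The number of permutations $\pi$ with $v\cdot\pi u=0$ is

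* at most $2\lfloor N/2\rfloor(N-2)!$ (Pawlowski [12]);
* at most $(N-1)!$ if $\prod_i(x-v_i)$ has $N-1$ distinct critical values (Kong and Zeng [13, Theorem 3]).

The second hypothesis holds for almost every $v$ with $\sum v_i=0$, and for almost every $v$ with $\sum v_i=v_N=0$. Indeed, it is the nonvanishing of a polynomial in $v$, and it holds at the complex point formed by the roots of $x^N-x$. So for almost every design the range of $Q$ contains such a $v$. If the columns of $Q$ are distinct, its range contains a vector with distinct coordinates. Under either hypothesis of (a), it follows that at most $\varepsilon N!$ permutations have $Q\pi u=0$.

For a unit vector $u\perp\mathbf1$, let $c(u)$ be the $(\lfloor\varepsilon N!\rfloor+1)$-th smallest of the $N!$ numbers $\|Q\pi u\|$. This is a continuous positive function on a sphere, so it has a minimum $c_*>0$. With probability at least $1-\varepsilon$,
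$$|a\cdot\xi|\le\|\xi-\bar\xi\mathbf1\|\le\|r\|/c_* .$$
Take $t=\sqrt d/c_*$.

**(b)** Sufficiency is (a). If $N\le K+2$, every response vector has the form $X\beta$. An equivariant interval is then a linear function of $y$ plus a data-independent interval. If bounded, it fails for Gaussian noise of large variance.

If $N<1/\varepsilon$, add a number $t$ to one uniformly chosen coordinate of a standard Gaussian vector. With probability $1/N$ only $y_{n+1}$ is affected. As $t\to\infty$, the error probability of any bounded interval has lower limit at least $1/N>\varepsilon$.

**(c)** Here normalize $\|u\|=1$. Write $\|r\|^2=\sum_iQ_{ii}\xi_i^2+O$, where $O$ is the off-diagonal part. Put $R=\sum_iQ_{ii}^2\in[0,d]$ and $S=\sum_k u_k^4\in[0,1]$. The off-diagonal part of $Q$ has row sums $-Q_{ii}$ and sum of squares $d-R$. Group the terms of $O^2$ by their number of distinct indices. With $(N)_j$ the falling factorial,
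$$\mathbb EO^2=\frac{2(d-R)(1-S)}{(N)_2}+\frac{4(2R-d)(2S-1)}{(N)_3}+\frac{(d^2+2d-6R)(3-6S)}{(N)_4}.$$
This is at most $2d/(N)_2+4d/(N)_3+3d(d+2)/(N)_4$, which is at most $3d/N^2$ for $N\ge13$.

By Markov's inequality, $\sum_{i\in G}\xi_i^2\ge1/2$ except with probability $2b$. Also $O\ge-\delta/4$ except with probability $48/(\lambda^2d)$. When both hold, $\hat\sigma^2\ge\lambda/(4N)$. Finally, Lemma 1 gives $\mathbb P\big((a\cdot\xi)^2>t^2\lambda/(4N)\big)\le5/(\lambda t^2)$. ∎

## 5. Proof of Theorem 2

We estimate the law of $a\cdot\xi$ given the bag by deconvolving the residuals. El Karoui and Purdom [14] proposed such deconvolution for the bootstrap. The new ingredient is an observable bound on the estimation error that holds for every bag. We deduct its failure probability from $\varepsilon$, as in Berger and Boos [15].

In this section constants may depend on $\delta$. If $b>1/2$, output $\mathbb R$. Otherwise define
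$$L=\min\{(\kappa\|a\|_\infty)^{-1/2},N^{1/12}\},\qquad
\Delta=\frac1L+\frac1{\|r\|}\Big(\sum_ir_i^2\,1\Big\{|r_i|>\frac{\delta L\|r\|}{2\sqrt N}\Big\}\Big)^{1/2},$$
with $\Delta=\infty$ if $r=0$. With $g(x)=e^{\mathrm ix}-\mathrm ix$, put
$$\hat S(t)=\operatorname{avg}g\Big(\frac{tr_i}{\hat\sigma Q_{ii}}\Big),\qquad D(t)=\operatorname{avg}e^{-(1/Q_{ii}-1)t^2/2}.$$
Let $\hat\varphi(t)$ be the point of the closed unit disc nearest to $\hat S(t)/D(t)$, and let $\hat\Psi(t)=\prod_j\hat\varphi(a_jt)$.

Let $s$ be the standard deviation of the bag. Let $F_*$ and $\Psi$ be the distribution function and characteristic function of $a\cdot\xi/s$ given the bag.

**Proposition 5.** *There is $A=A(\delta)\ge2$ such that, for every nonconstant bag, with probability at least $1-2b-A/L$, the inequality $A\Delta\le1$ implies*
$$|s/\hat\sigma-1|\le A\Delta,\qquad\int_0^\infty e^{-t^2/\delta}|\hat\Psi(t)-\Psi(t)|\frac{dt}t\le A\Delta.\tag{3}$$

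*Proof.* Normalize the bag, and take $\tau,\eta$ from Lemma 3.

*Tails.* By Lemma 2 and Markov's inequality, seen entries contribute at least half of the sum defining $\tau$, except with probability $2b+24/(\delta L^2)$. Since $\|r\|\le\sqrt N$, their residuals are counted in $\Delta$. Thus $\Delta^2\ge\delta^2\tau/8$.

Intersect this event with (2), and note that $L^2N^{-1/4}\le1/L\le\Delta$. If $A$ is large and $A\Delta\le1$, we obtain
$$|1/\hat\sigma-1|+\|\xi/\hat\sigma-\eta\|/\sqrt N\le C\Delta.\tag{4}$$

*Replacing $\xi$ by $\eta$.* The rows $h_i=Q_{i\cdot}/Q_{ii}$, $i\in G$, form a matrix of norm at most $1/\delta$. They satisfy $h_{ii}=1$ and $\sum_{j\ne i}h_{ij}^2=1/Q_{ii}-1$. Put $S(t)=\operatorname{avg}g(t\,h_i\cdot\eta)$. Since $|g(x)-g(y)|\le|x-y|(|x|+|y|)$, (4) and Cauchy–Schwarz give
$$|\hat S(t)-S(t)|\le C\Delta t^2 .$$

*Bias and variance.* The characteristic function $\varphi$ of $\eta_1$ satisfies $|\varphi(x)-e^{-x^2/2}|\le\sqrt\tau x^2+L|x|^3$. Also $\mathbb ES(t)=\varphi(t)\operatorname{avg}\prod_{j\ne i}\varphi(th_{ij})$. Telescoping the product gives
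$$|\mathbb ES(t)-\varphi(t)D(t)|\le C(\sqrt\tau t^2+L\kappa|t|^3).$$
Put $Z(t)=|S(t)-\mathbb ES(t)|$. Since $|g'(x)|\le|x|$ and $|g''|\le1$, Lemma 4 gives $\mathbb EZ(t)\le CL^2t^2/\sqrt N$.

*Summing over coordinates.* We have $D(t)\ge e^{-t^2/(2\delta)}$, $\sum a_j^2=1$ and $L\kappa\sum|a_j|^3\le1/L$. Telescoping again, for $t>0$,
$$\Big|\hat\Psi(t)-\prod_j\varphi(a_jt)\Big|\le e^{t^2/(2\delta)}\Big(C\Delta(t^2+t^3)+\sum_jZ(a_jt)\Big).$$
The integral $\int_0^\infty e^{-t^2/(2\delta)}\sum_jZ(a_jt)\,dt/t$ has mean at most $CL^2/\sqrt N\le C/L^4$. So it is at most $1/L$ except with probability $C/L^3$. Finally, (1) gives $|\Psi(t)-\prod_j\varphi(a_jt)|\le C\Delta t$. This proves (3). ∎

**The interval.** Output $\mathbb R$ if $A\Delta>1$. Otherwise put
$$T=\sqrt{(\delta/2)\log(1/\Delta)},\qquad\nu=A\sqrt\Delta+T^{-1/2},\qquad\alpha=\varepsilon/2-b-A/L .$$
Output $\mathbb R$ if $2\nu\ge\alpha$. Otherwise define
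$$\hat H(x)=\frac12-\frac1\pi\int_0^T\Big(1-\frac tT\Big)\operatorname{Im}\big(e^{-\mathrm itx}\hat\Psi(t)\big)\frac{dt}t,$$
$$\hat x=\nu+\inf\{x:\hat H(x)\ge1-\alpha+\nu\},\qquad U_+=\hat\sigma(\hat x+\nu|\hat x|).$$
The function $\hat H$ is continuous, with limits 0 and 1 by the Riemann–Lebesgue lemma, so $\hat x$ is finite. Define $-U_-$ in the same way from $-a$. This conjugates $\Psi$ and $\hat\Psi$ and leaves (3) unchanged.

**Validity.** Let $J$ be an independent variable with characteristic function $(1-|t|)_+$. It is symmetric and $\mathbb P(J>x)\le1/x$. With $\Psi$ in place of $\hat\Psi$, the formula for $\hat H$ gives the conditional distribution function of $a\cdot\xi/s+J/T$. Since $e^{T^2/\delta}=\Delta^{-1/2}$, (3) implies
$$F_*(x-\nu)-\nu\le\hat H(x)\le F_*(x+\nu)+\nu .$$
Therefore
$$F_*^{-1}(1-\alpha)\le\hat x\le F_*^{-1}(1-\alpha+2\nu)+2\nu.\tag{5}$$
Also $|s/\hat\sigma-1|\le\nu$, so $U_+\ge s\hat x\ge sF_*^{-1}(1-\alpha)$. The last quantity is nonrandom given the bag, and $a\cdot\xi$ exceeds it with probability at most $\alpha$. The total error probability is at most $2\alpha+2b+A/L\le\varepsilon$.

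**Efficiency.** Now $L\to\infty$ and $\alpha\to\varepsilon/2$. Split the centered noise as $\xi'+\xi''$, where both parts are centered and IID, $\xi'$ is bounded, and $\xi''$ has arbitrarily small variance. Then
$$\mathbb E(Q\xi')_i^4=O(1),\qquad\operatorname{Var}\|Q\xi'\|^2=O(d),\qquad\mathbb E(Q\xi'')_i^2=Q_{ii}\operatorname{Var}\xi''_1 .$$
So the $r_i^2$ are uniformly integrable, and $\hat\sigma^2\to\operatorname{Var}\xi_1$ in probability. Since $d\ge\delta N/2$, it follows that $\Delta\to0$ and $\nu\to0$ in probability.

It remains to compare the conditional and unconditional laws of $a\cdot\xi$. Take an independent noise sample and rearrange it to have the ranks of $\xi$, breaking ties at random. The result $\xi^\circ$ is IID and independent of the bag of $\xi$. Empirical laws with finite variance converge in mean-square Wasserstein-2 distance, so $\mathbb E\|\xi-\xi^\circ\|^2/N\to0$. By Lemma 1, $\mathbb E(a\cdot\xi-a\cdot\xi^\circ)^2\to0$. The Lévy distance between the two laws therefore tends to zero in probability. Their quantiles at fixed levels are bounded in probability by Chebyshev's inequality, and (5) finishes the proof. ∎

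## 6. Proof of Theorem 3(a)

We construct a normality check on the residuals such that any bag likely to pass it has an almost Gaussian $a\cdot\xi$.

Put $\Lambda=\log N$ and $\rho=\log(1/\delta)/\Lambda$. Since $\mathcal P\le1$, we may assume that $b+\rho$ is below a small constant. Then $N\ge2^{1/\rho}$ is large. Put $M=N^{1/200}$ and $T=\lceil M^8\rceil$. We may assume $\delta\ge M^{-1/4}$.

For $i\in G$ let $w_i=Q_{i\cdot}/\sqrt{Q_{ii}}$. These are unit vectors, and they form a matrix of norm at most $\delta^{-1/2}$. The studentized residuals are $z_i=w_i\cdot\xi/\hat\sigma$.

Put $P_l(i)=\sum_jw_{ij}^l$. Let $\mathcal S\subset\mathbb C^G$ be spanned by the products $P_{l_1}\cdots P_{l_q}$ with $q\ge0$, $l_j\geq1$ and $l_1+\dots+l_q\le\Lambda$. Counting integer partitions gives $\dim\mathcal S\le e^{C\sqrt\Lambda}$. Write $\|v\|_G^2=\operatorname{avg}|v_i|^2$, and let $\Pi$ be the orthogonal projection onto $\mathcal S$.

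**The check** is passed if $r\ne0$, $\max_G|z_i|\le3\sqrt\Lambda$, and
$$\big\|\Pi(e^{\mathrm itz_i}-e^{-t^2/2})_{i\in G}\big\|_G\le1/T\qquad\text{for }t=1/T,2/T,\dots,T.$$

Let $J_0$ be an independent variable with density proportional to $(\sin(x/4)/x)^4$. It has finite variance, and its characteristic function vanishes outside $[-1,1]$.

**Proposition 6.** *There are absolute constants $A,C$ such that, with $J=A\sqrt\rho J_0$, for every exchangeable $\xi$ and every $x>0$,*
$$\mathbb P\big(\text{check passed},\ |a\cdot\xi/\hat\sigma-J|>x\big)\le2(1-\Phi(x))+b+C\rho .$$

*Proof.* Fix a normalized bag. If it passes with probability at most $b+1/M$, we are done. Assume it passes with larger probability.

*Step 1: the bag is bounded.* Since $\hat\sigma^2\le2/\delta$, a seen entry of size above $M$ produces some $|z_i|\ge\delta^{3/2}M/3>3\sqrt\Lambda$. By Lemma 2 and our assumption, $\|u\|_\infty\le M$.

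*Step 2: passing to expectations.* Take $\eta$ from Lemma 3 with $L=M$ and $\tau=0$. Its coordinates have the empirical law of $u$. Put
$$Y(t)=(\mathbb Ee^{\mathrm itw_i\cdot\eta}-e^{-t^2/2})_{i\in G}.$$
Except with probability $8/M^2$, the left side of (2) is at most $M^{-47}$. On that event, replacing $z_i$ by $w_i\cdot\eta$ changes each norm in the check by at most $1/T$. Applying Lemma 4 to an orthonormal basis of $\mathcal S$ gives, for $|t|\le T$,
$$\mathbb E\big\|\Pi(e^{\mathrm itw_i\cdot\eta}-\mathbb Ee^{\mathrm itw_i\cdot\eta})_{i}\big\|_G^2\le\frac{CM^4T^4\dim\mathcal S}{\delta^2N}.$$
So all $T^2$ of these fluctuations are at most $1/T$, except with probability $M^{70}/N$. The two exceptional events have total probability below $1/M$, so the check is sometimes passed outside them. Hence $\|\Pi Y(t)\|_G\le3/T$ on the grid. Since $Y$ is 2-Lipschitz and $Y(-t)=\overline{Y(t)}$,
$$\|\Pi Y(t)\|_G\le5/T\qquad(|t|\le T).\tag{6}$$

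*Step 3: sub-Gaussian tails.* Constants belong to $\mathcal S$, so $|\operatorname{avg}Y_i(t)|\le\min(5/T,t^2)$ for $|t|\le T$. By Esseen's smoothing inequality, the average of the laws of $w_i\cdot\eta$ is within $T^{-1/2}$ of $\Phi$ in Kolmogorov distance.

Now $w_{ii}\ge\sqrt\delta$, and $\sum_{j\ne i}w_{ij}\eta_j$ is independent of $\eta_i$ with variance at most 1. So for $x\ge\sqrt{8/\delta}$,
$$\mathbb P(|\eta_1|>x)\le2\operatorname{avg}\mathbb P(|w_i\cdot\eta|>\sqrt\delta x/2)\le4e^{-\delta x^2/8}+4T^{-1/2}.$$
Clip each $\eta_j$ at the level where the last two terms are equal, and standardize. This changes $\eta_j$ by at most $CMT^{-1/4}\le C/M$ in $L^2$.

From now on $\eta$ and $Y$ refer to the modified variables. They are sub-Gaussian, with characteristic function satisfying $|\varphi(z)|\le e^{C|z|^2/\delta}$ for $z\in\mathbb C$. By (6) and (1),
$$\|\Pi Y(t)\|_G\le M^{-1/2}\quad(|t|\le\sqrt\Lambda),\qquad\mathbb E(a\cdot\xi-a\cdot\eta)^2\le C/M^2.\tag{7}$$

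*Step 4: the even cumulants are small.* Near zero write $\log\varphi(z)=-z^2/2+\sum_{l\ge3}g_lz^l$. Then
$$1+e^{z^2/2}Y_i(z)=\exp\sum_{l\ge3}g_lP_l(i)z^l.\tag{8}$$
So the Taylor coefficients of $Y$ of degree at most $\Lambda$ belong to $\mathcal S$.

Let $R=c_1\sqrt{\delta\Lambda}$, with $c_1$ small. On $|z|\le3R$ we have $\|Y(z)\|_G\le2N^{Cc_1^2}$. By Cauchy's estimates, the Taylor terms of degree above $\Lambda$ contribute at most $3N^{Cc_1^2}3^{-\Lambda}\le M^{-1/2}$ on $[-R,R]$. With (7), this gives $\|Y(t)\|_G\le2M^{-1/2}$ there.

The function $\log\|Y(z)\|_G$ is subharmonic. In the disc $|z|<3R$ slit along $[-R,R]$, the slit has harmonic measure at least an absolute constant $\mu>0$ from all points with $|z|\le2R$. The two-constants theorem gives, for $c_1$ small enough,
$$\|Y(z)\|_G\le N^{-c_2}\quad(|z|\le2R),\qquad c_2=\mu/500.$$
So some $Y_i$ has root mean square at most $N^{-c_2}$ on the circle $|z|=2R$. For this $i$ we have $|Y_i|\le2N^{-c_2}$ on $|z|\le R$, and the logarithm of (8) has modulus at most $N^{-c_2/2}$ there. For even $l$ we have $P_l(i)\ge\delta^{l/2}$. Hence
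$$|g_l|\le N^{-c_2/2}(c_1\delta\sqrt\Lambda)^{-l}\qquad(l\ge4\text{ even}).\tag{9}$$

*Step 5: the odd cumulants.* This step follows the idea of Sapogov's quantitative form of Cramér's theorem [16]. Let $k$ be the largest even integer not exceeding $c_3/\rho$, with $c_3$ small. We may assume that $k$ is large. Then $k\le c_1^2\Lambda$ and $\delta^{-k}\le N^{c_3}$. By (9), the polynomial
$$q(z)=2\sum_{4\le l\le k,\ l\text{ even}}g_lz^l$$
has modulus at most 1 on $|z|\le\sqrt k$.

The functions $E(z)=e^{-z^2+q(z)}$ and $\varphi(z)\varphi(-z)$ have the same Taylor coefficients through degree $k$. For even $l\le k$, Jensen's inequality and Cauchy's estimate on $|z|=\sqrt l$ give
$$\mathbb E\eta_1^l/l!\le\mathbb E(\eta_1-\eta_2)^l/l!\le e^{l+1}l^{-l/2}.$$
By Lyapunov's inequality, $\mathbb E|\eta_1|^l/l!\le(C/\sqrt l)^l$ for all $1\le l\le k$.

Let $f$ be the Taylor polynomial of $\varphi$ of degree $k-1$. The coefficients of $f(z)f(-z)-E(z)$ vanish below degree $k$, and are at most $(C/\sqrt k)^l$ in degree $l\ge k$. For the product this follows by convolving the moment bounds, and for $E$ from Cauchy's estimate on $|z|=\sqrt k$. Consequently, on $|z|\le c_4\sqrt k$ with $c_4$ small,
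$$|f(z)f(-z)-E(z)|\le e^{-k}<|E(z)|,\qquad|f(z)|\le e^{Ck}.$$
So $f$ has no zeros in this disc. By the Borel–Carathéodory inequality, the $l$-th coefficient of $\log f$ is at most $Ck(c_4\sqrt k)^{-l}$. Thus $|g_3|\le C/\sqrt k$, and
$$\log f(t)=-t^2/2+g_3t^3+O(t^4/k)\qquad(|t|\le c_4\sqrt k/2).$$

For real $|t|\le c_5\sqrt k$ with $c_5$ small, we have $|\varphi(t)-f(t)|\le(C|t|/\sqrt k)^k\le e^{-k}t^4$ and $|f(t)|\ge e^{-k/2}$. So $\log\varphi(t)$ has the same expansion. Since $g_3$ is purely imaginary, the characteristic function $\Psi(t)=\prod_j\varphi(a_jt)$ of $a\cdot\eta$ satisfies
$$|\operatorname{Re}\Psi(t)-e^{-t^2/2}|\le\frac Ck(t^4+t^6)e^{-t^2/4}\qquad(|t|\le c_5\sqrt k).\tag{10}$$

*Step 6: conclusion.* Choose $A$ so that the characteristic function $\chi$ of $J$ vanishes for $|t|\ge c_5\sqrt k$. It is real, and $|1-\chi(t)|\le Ct^2/k$. By (10),
$$\mathbb P(|a\cdot\eta-J|\le x)=\frac2\pi\int_0^\infty\frac{\sin tx}t\operatorname{Re}\Psi(t)\,\chi(t)\,dt=2\Phi(x)-1+O(1/k).$$
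By (2), (7) and Lemma 1, $|a\cdot\xi/\hat\sigma-a\cdot\eta|\le M^{-1/2}$ except with probability $C/M$. The density of $J$ is at most $C\sqrt k$. So replacing $a\cdot\eta$ by $a\cdot\xi/\hat\sigma$ changes the probability by $O(\sqrt{k/M})=O(\rho)$. ∎

**The interval.** Choose $x$ with $2(1-\Phi(x))=\varepsilon-b-C\rho$. Output $[\hat\sigma(J-x),\hat\sigma(J+x)]$ if the check is passed, and $\mathbb R$ otherwise. This is valid by Proposition 6, and $x\le(1+C_\varepsilon(b+\rho))\,t_d^{\varepsilon/2}$.

For standard Gaussian noise, except with probability $C/M$, we have
$$\max_G|w_i\cdot\xi|\le2\sqrt\Lambda,\qquad|\hat\sigma-1|\le M^{-47},\qquad\|\xi\|\le2\sqrt N .$$
The Gaussian Poincaré inequality gives $\operatorname{Var}\sum_i v_ie^{\mathrm itw_i\cdot\xi}\le t^2\|v\|^2/\delta$. The calculation of Step 2, with $Y=0$ and tolerances $1/(2T)$, shows that the check fails with probability at most $C/M\le C\rho$. This proves (a). ∎

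## 7. Proof of Theorem 3(b)

Now put $\rho=\log(n/d)/\log n$. Constants may depend on $\varepsilon,\gamma$.

The upper bound is trivial if $d\le\sqrt n$. Otherwise note that $Q_{ii}\sim(1-1/n)\operatorname{Beta}(d/2,K/2)$ for $i\le n$. By chi-square tail bounds, all these entries exceed $\delta=d/(2n)$ with probability tending to one. Apply (a).

For the lower bound we construct a noise law that needs longer intervals than $N(0,1)$, but whose residuals have almost the same distribution. Put
$$d'=\max(d,\sqrt n),\qquad k=\Big\lceil\frac{12\log n}{\log(n/d')}\Big\rceil\le\frac C\rho,\qquad z=\Phi^{-1}(1-\varepsilon/2).$$
Choose $\omega$ above a large constant, with $12k\le\omega^2\le Ck$ and $\sin\omega z=-1$.

*Step 1: the noise law.* The projection of $\cos\omega x$ in $L^2(\Phi)$ onto polynomials of degree at most $k$ has squared norm at most
$$\sum_{l\le k}e^{-\omega^2}\omega^{2l}/l!\le2^ke^{-\omega^2/2}.$$
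Such polynomials satisfy $\|P\|_4\le3^{k/2}\|P\|_2$ by Gaussian hypercontractivity, and hence $\|P\|_2\le3^k\|P\|_1$ by Hölder's inequality. So on these polynomials the functional $P\mapsto\int P(x)\cos\omega x\,d\Phi$ has norm at most $e^{-\omega^2/8}$ with respect to $L^1(\Phi)$. By Hahn–Banach there is $h_0$ with $|h_0|\le e^{-\omega^2/8}$ such that $h(x)=\cos\omega x-h_0(x)$ is orthogonal to all of them.

Let $dF=(1+\theta h)\,d\Phi$, where $\theta=c_0/\omega$ and $c_0$ is small. This is a probability law with density at most 1. Two integrations by parts give, uniformly in $s$,
$$(F-\Phi)([s-z,s+z])=-\frac{c_0\cos\omega s}{\omega^2}\big(\Phi'(s+z)+\Phi'(s-z)\big)+O(c_0\omega^{-3}).$$
For $|s|\le1/\omega$ this is at most $-c/\omega^2$. For $|s|>1/\omega$, the Gaussian mass of the interval is at most $1-\varepsilon-c'/\omega^2$, with $c'$ independent of $c_0$. This deficit dominates the perturbation when $c_0$ is small. Therefore
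$$\sup_sF([s-z,s+z])\le1-\varepsilon-c\rho.\tag{11}$$

*Step 2: the residuals do not detect $F$.* We change the $n$ noise laws from $\Phi$ to $F$ one at a time. Consider the change at coordinate $i$.

Since $F\ge(1-2\theta)\Phi$ as measures, every other coordinate can be generated by a coin toss that selects $N(0,1)$ with probability at least $1-2\theta\ge\gamma^{1/8}$. Let $S$ consist of $i$ and the selected coordinates. Condition on $S$ and on the noise outside $S$.

The range of $Q$ is a uniformly random $d$-dimensional subspace of $\mathbf1^\perp\subset\mathbb R^n$. Represent it as the span of the centered columns of an $n\times d$ Gaussian matrix $Z$. Under our conditioning, $Q\xi$ is a function of $P\xi_S$, where $P$ projects $\mathbb R^S$ onto the span of $\mathbf1_S$ and the columns of $Z_S$.

The likelihood ratio of $P\xi_S$ for the change at $i$ is $1+\theta\,\mathbb E[h(\xi_i)\mid P\xi_S]$, the expectation being Gaussian. The Hermite coefficients of $h$ vanish through degree $k$. By Mehler's formula, this conditional expectation has $L^2$ norm at most $2P_{ii}^{k/2}$. The change therefore costs at most $P_{ii}^{k/2}$ in total variation.

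Except with probability $e^{-cn}$, we have $|S|\ge\gamma^{1/4}n$. Given such an $S$,
$$P_{ii}\sim\frac1{|S|}+\Big(1-\frac1{|S|}\Big)\operatorname{Beta}\Big(\frac d2,\frac{|S|-1-d}2\Big).$$
By chi-square tail bounds, $P_{ii}\le\gamma^{-1/2}d'/n\le(d'/n)^{1/2}$ except with probability $Ce^{-c\sqrt n}$. Summing over $i$, the total variation distance between the laws of $Q\xi$ under $F$ and under $\Phi$ has mean, over the design, at most
$$n\big((d'/n)^{k/4}+Ce^{-c\sqrt n}\big)\le2n^{-2}$$
for large $n$. With probability at least $1-2/n$ this distance is at most $1/n$. Fix such a design.

*Step 3: conclusion.* Let $x_{n+1}$ be the mean of $x_1,\dots,x_n$, and work in the units of the response. Fisher's interval has length $2t_d^{\varepsilon/2}\hat\sigma\sqrt{1+1/n}$. Under $N(0,1)$ noise this is $2z+O(d^{-1/3})$, except with probability $O(d^{-1/3})$. Note that $d^{-1/3}=o(\rho)$.

Let $\Gamma$ and $\zeta\le1$ be as in the definition of $\mathcal P$. For some $\ell=2z(1+\zeta)+o(\rho)$, we have $\mathbb P_\Phi(|\Gamma|>\ell)\le\zeta+o(\rho)$ for every $\beta$.

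Give $X\beta$ an isotropic Gaussian prior on the column space of $X$. As the prior variance grows, the total variation distance between the two laws of $(y_1,\dots,y_n)$ tends to that between the laws of $Q\xi$. So for some $\beta$ we have $\mathbb P_F(|\Gamma|>\ell)\le\zeta+o(\rho)$.

The new noise variable $\xi_{n+1}$ is independent of $\Gamma$. Validity and (11) therefore give
$$1-\varepsilon\le\mathbb P_F(y_{n+1}\in\Gamma)\le1-\varepsilon-c\rho+(1+2z)\zeta+o(\rho).$$
Hence $\zeta\ge c\rho$. ∎

## 8. Proof of Theorem 4

Let $W=V^\perp$. It has codimension $K=p-1$ in $\mathbf1^\perp$.

If $p\le N/2$, take an $N$-cycle $\pi$. The space $W\cap\pi^{-1}W$ has dimension at least $N-1-2K\ge1$. A nonzero $w$ in it has $\pi w\ne w$. For small $c$, the function $\varepsilon+c(\sin(w\cdot y)-\sin(\pi w\cdot y))$ is a nonconstant invariant exact test.

Now let $p>N/2$. For almost every design and all permutations $\pi$,
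$$w\in W,\ \pi w\in W\quad\Longrightarrow\quad\pi w=w.\tag{12}$$
This is a dimension count of the kind used in unlabeled sensing [17]. If $w$ and $\pi w$ are linearly independent, containing both imposes $2K$ conditions on $W$, while the direction of $w$ has only $N-2<2K$ parameters. If $\pi w=-w$, there are $K$ conditions and at most $N/2-1<K$ parameters.

Let $\psi$ be invariant and exact, and put $f=\psi-\varepsilon$. Completeness of the order statistics gives $\sum_\pi f\circ\pi=0$ almost everywhere. By invariance, the distributional Fourier transform $\hat f$ is supported in $W$.

Suppose $f\ne0$. Choose $w\in\operatorname{supp}\hat f$ with as many distinct coordinates as possible. Let $H$ be its stabilizer in the symmetric group, and let $E$ be the subspace fixed by $H$. Choose a ball $B$ about $w$ so small that

* $B\cap\operatorname{supp}\hat f\subset E$, which is possible by the choice of $w$;
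* $B\cap\pi^{-1}W=\varnothing$ for all $\pi\notin H$, which is possible by (12).

Let $\chi$ be a Schwartz function whose Fourier transform is supported in $B$, is radial about $w$, and equals 1 near $w$. Then $\chi$ is $H$-invariant. The function $g=f*\chi$ is bounded and nonzero, and $\hat g$ has compact support in $E$. So $g$ is polynomial along $E^\perp$, and being bounded, it is constant along $E^\perp$. For $\pi\in H$ we have $\pi y-y\in E^\perp$, so $g\circ\pi=g$. Therefore
$$0=\Big(\sum_\pi f\circ\pi\Big)*\chi=\sum_{\pi\in H}g\circ\pi=|H|\,g,$$
a contradiction. Hence $\psi=\varepsilon$ almost everywhere.

For a general exact $\psi$, use Hunt–Stein averaging. Let $\psi_R(y)=\mathbb E\psi(y+RZ)$, with $Z$ standard Gaussian on $V$. Every weak-* limit point of $\psi_R$ in $L^\infty$, as $R\to\infty$, is invariant and exact, and so equals $\varepsilon$. Thus $\mathbb E\psi_R(Y)\to\varepsilon$ whenever $Y$ has a density. This gives $\inf_{v\in V}\mathbb E\psi(Y+v)\le\varepsilon$. ∎
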